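# Intersecting two flags: a short proof of the Li–Lin theorems on canonical bases for quivers with loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Lusztig's algebra of perverse sheaves on any quiver, loops allowed, is generated by its elementary sheaves. The proof rests on one operation, the termwise intersection of two flags. It uses no Fourier transform, restriction functor, smallness estimate or Springer theory, and it treats all vertices alike. The same argument shows that the canonical basis of a quantum generalized Kac–Moody algebra depends only on its negative half and its set of real indices. This recovers both main theorems of Li and Lin in stronger form.

## 1. Statements and earlier work

### Notation

We work over an algebraically closed field, with sheaf coefficients $\Lambda=\overline{\mathbb Q}_\ell$, and ignore Tate twists. Put $\mathbb A=\mathbb Z[v,v^{-1}]$.

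Let $Q=(I,\Omega)$ be a locally finite quiver. A vertex is *imaginary* if it carries a loop, and *real* otherwise. Let $I^-$ be the set of imaginary vertices. For a finite-dimensional $I$-graded space $V$, put
$$E=\bigoplus_{\omega:i\to j}\operatorname{Hom}(V_i,V_j),\qquad G=\prod_i GL(V_i),\qquad V^-=\bigoplus_{i\in I^-}V_i .$$

Fix a sequence of vertices $\mathbf i=(i_1,\dots,i_n)$. A *flag* is a chain of graded subspaces
$$F=(V=F^0\supseteq F^1\supseteq\dots\supseteq F^n=0)$$
with $F^{p-1}/F^p$ concentrated at the vertex $i_p$. Its *type* is $a=(a_1,\dots,a_n)$, where $a_p=\dim F^{p-1}/F^p\ge 0$. We order the finitely many types by
$$b\succeq a\iff b_1+\dots+b_p\ge a_1+\dots+a_p\quad\text{for all }p.$$

Let $\mathcal F_a$ be the variety of flags of type $a$, and put
$$E_F=\{x\in E: x_\omega F^{p-1}\subseteq F^p\text{ for all }\omega,p\},\qquad X_a=\{(x,F):F\in\mathcal F_a,\ x\in E_F\}.$$
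Then $X_a$ is a vector bundle over $\mathcal F_a$, and the projection $\pi_a:X_a\to E$ is projective. By the decomposition theorem [BBD],
$$L_a=L_{\mathbf i,a}=\pi_{a!}\Lambda[\dim X_a]$$
is a direct sum of shifts of simple perverse sheaves. We call these simple perverse sheaves its *constituents*.

Lusztig's algebra $\mathcal K$ is the free $\mathbb A$-module on the constituents of all $L_{\mathbf i,a}$, with one $V$ for each dimension vector. The shift acts as $v$, and we identify complexes with their classes. The product is Lusztig's induction [L1, §3], which concatenates flags:
$$L_{\mathbf i,a}=L_{i_1,a_1}\circ\dots\circ L_{i_n,a_n}.\tag{1}$$

Factor $\pi_a=\psi\phi_a$, where $\phi_a(x,F)=(x,F\cap V^-)$ and $\psi$ forgets the flag. Li and Lin's algebra $\mathcal M\subseteq\mathcal K$ is the span of the complexes $\psi_!R$, where $R$ is a constituent of some $\phi_{a!}\Lambda$. In particular, $\mathcal M$ contains every $L_{\mathbf i,a}$. We take the target of $\phi_a$ to be the product of $E$ with a flag variety of $V^-$. The papers [KS, LL] use a closed subvariety of this product, which gives the same complexes $\psi_!R$.

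### The generation theorem

**Theorem A.** *Let $Q$ be any locally finite quiver.*

1. *Write $L_a$ as a direct sum of shifted simple perverse sheaves. All but at most one of the summands are shifts of constituents of complexes $L_b$ with $b\succ a$.*
2. *Every constituent of $L_a$ lies in $\sum_{b\succeq a}\mathbb A\,L_b$.*
3. *We have $\mathcal M=\mathcal K$, and this $\mathbb A$-algebra is generated by the $L_{i,m}$ for $i\in I$, $m\ge1$.*

### The comparison theorem

Let $C=(c_{ij})_{i,j\in I}$ be a symmetric Borcherds–Cartan matrix: $c_{ii}\in\{2,0,-2,\dots\}$, and $c_{ij}=c_{ji}\in\mathbb Z_{\le0}$ for $i\ne j$. An index $i$ is real if $c_{ii}=2$. Write $\theta_i^{(m)}=\theta_i^m/[m]!$. The algebra $\mathbf U^-(C)$ is the quotient of the free algebra $\mathbb Q(v)\langle\theta_i:i\in I\rangle$ by the relations
$$\sum_{p+q=1-c_{ij}}(-1)^p\theta_i^{(p)}\theta_j\theta_i^{(q)}=0\quad(i\text{ real},\ j\ne i),\qquad \theta_i\theta_j=\theta_j\theta_i\quad(c_{ij}=0).$$

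We recall Kang and Schiffmann's definition of its canonical basis [KS]. Choose a quiver with $1-c_{ii}/2$ loops at $i$ and $-c_{ij}$ arrows between $i\neq j$. Call a type $a$ *admissible* if $a_p=1$ whenever $i_p\in I^-$. The complexes $\psi_!R$ arising from admissible types form a basis of a subalgebra of $\mathbb Q(v)\otimes\mathcal K$. This subalgebra is identified with $\mathbf U^-(C)$ by
$$L_{\mathbf i,a}\longmapsto\theta_{\mathbf i}^{(a)}:=\theta_{i_1}^{(a_1)}\cdots\theta_{i_n}^{(a_n)}.\tag{2}$$
The resulting basis does not depend on the orientation and is denoted $\mathbf B(C)$.

**Theorem B.** *Let $C$ and $D$ have the same real indices. If $\mathbf U^-(C)=\mathbf U^-(D)$ as quotients of the free algebra, then $\mathbf B(C)=\mathbf B(D)$.*

The assumption on real indices is part of the setting of [LL] and cannot be omitted. The matrices $(2)$ and $(0)$ give the same polynomial algebra, with bases $\{\theta^{(m)}\}$ and $\{\theta^m\}$.

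### What was known

Lusztig proved generation for quivers without loops [L1]. In [L2] he treated one-vertex quivers and asked about the general case.

Li and Lin proved that $\mathbb Q(v)\otimes\mathcal M$ is generated by the $L_{i,m}$, and that it equals $\mathbb Q(v)\otimes\mathcal K$ if every imaginary vertex has at least two loops [LL, Theorem 7.1.1]. They also proved Theorem B for matrices that differ only in their imaginary diagonal entries [LL, Theorem 6.3.5].

Bozec answered Lusztig's question in full [Bo, §1], so the statement of Theorem A(3) is due to him. His proof is the simplest earlier one that I know. It proceeds as follows:

- a Fourier–Deligne transform makes a vertex a sink;
- a smallness-type estimate yields regularity and invariance properties of the sheaves at an imaginary sink;
- induction and restriction give a crystal-type bijection;
- a double induction reduces to separate results for one vertex with no loop, one loop, or several loops.

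### What is new

The main contribution is the proof. All the steps just listed are replaced by Proposition 3 below, which says that every endomorphism of $L_a$ is a scalar modulo maps factoring through shifts of the $L_b$ with $b\succ a$. The quiver, the space $V$ and the sequence $\mathbf i$ stay fixed throughout, which also gives the refinements A(1) and A(2).

Theorem B extends Li and Lin's result by allowing the nonzero entries between distinct imaginary indices to change as well.

Beyond the definitions above, we use only standard properties of perverse sheaves and the general facts in §2. No result of [LL], [Bo] or [L2] is used.

Three ingredients have precedents. Filtering a convolution algebra by relative position is standard; see [CG], and [SW, P] for quiver Schur algebras. Passing through the intersection of two flags is a homological analogue of the triangular factorization in $q$-Schur algebras [BLM], which Jensen and Su express using the sum of two flags [JS, §4]. Counting new summands by computing endomorphisms modulo lower terms is familiar from Soergel bimodules [EW].

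## 2. Standard facts on convolution

Write $H_*$ for Borel–Moore homology. On a smooth variety we identify it with cohomology by Poincaré duality.

**Morphisms are homology classes.** Let $X,Y$ be smooth connected varieties with projective maps $\pi_X,\pi_Y$ to a quasi-projective variety $S$. Then
$$\operatorname{Hom}(\pi_{X!}\Lambda,\pi_{Y!}\Lambda[m])\cong H_{2\dim Y-m}(X\times_SY).\tag{3}$$
Up to sign, composition corresponds to convolution, whose unit is the fundamental class of the diagonal. See [CG, §8.6], and [CH, Lemmas 2.15 and 2.17] for a treatment that includes étale sheaves.

Convolution respects supports in the following sense. Let $A\subseteq X\times_SY$ and $B\subseteq Y\times_SX$ be closed, and let $\alpha\in H_*(A)$ and $\beta\in H_*(B)$. Then
$$\alpha*\beta=\operatorname{pr}_*(\alpha\cdot\beta).$$
Here $\alpha\cdot\beta\in H_*(A\times_YB)$ is the Gysin pullback of $\alpha\times\beta$ along the diagonal of $Y$, and the proper map $\operatorname{pr}$ forgets the point of $Y$.

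**Transverse intersections.** Let $A^\circ\subseteq A$ and $B^\circ\subseteq B$ be smooth open subsets. Let $W^\circ$ be an open subset of $A^\circ\times_YB^\circ$ along which the maps $A^\circ\to Y\leftarrow B^\circ$ are transverse. Then $W^\circ$ is smooth, and
$$(\alpha\cdot\beta)|_{W^\circ}=\sigma_1^*(\alpha|_{A^\circ})\cup\sigma_2^*(\beta|_{B^\circ}),\tag{4}$$
where $\sigma_1,\sigma_2$ are the projections of $W^\circ$ to $A^\circ,B^\circ$. Indeed, by transversality, the Thom class of the diagonal of $Y$ pulls back to the Thom class of $W^\circ$.

## 3. Two flags

Fix $V$ and $\mathbf i$. Recall that any two flags have a common adapted basis: a homogeneous basis of $V$ such that each term of either flag is spanned by a subset of it.

**Lemma 1.** *Let $F,F'$ be flags of type $a$. Define $J=F\cap F'$ by $J^p=F^p\cap F'^p$.*

(a) *$J$ is a flag. If $F\ne F'$, its type $b$ satisfies $b\succ a$.*

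(b) *$E_F\cap E_{F'}\subseteq E_J$, and $E_J=(E_F\cap E_J)+(E_J\cap E_{F'})$.*

(c) *$F^p\cap F'^q$ equals $F^p\cap J^q$ if $p\ge q$, and equals $J^p\cap F'^q$ if $p\le q$.*

*Proof.* The space $J^{p-1}/J^p$ embeds in $F^{p-1}/F^p\oplus F'^{p-1}/F'^p$, so it is concentrated at $i_p$. Also $\operatorname{codim}J^p\ge\operatorname{codim}F^p$, with equality for all $p$ only if $F=F'$. This proves (a). Part (c) and the inclusion in (b) are immediate.

For the equality in (b), choose a common adapted basis. For a basis vector $e$, let $f(e)$ be the index $p$ with $e\in F^{p-1}\setminus F^p$. Define $f'$ and $j$ likewise for $F'$ and $J$, so that $j=\min(f,f')$.

The space $E_J$ is spanned by the matrix units $e\mapsto e'$, along arrows of $Q$, with $j(e)<j(e')$. If $j(e)=f(e)$, then $f(e)<j(e')\le f(e')$, so this matrix unit lies in $E_F$. Otherwise $j(e)=f'(e)$, and it lies in $E_{F'}$. ∎

The *position* of a pair $(F,F')\in\mathcal F_a\times\mathcal F_b$ is the array $r$ of dimension vectors
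$$r_{pq}=\underline{\dim}\,(F^p\cap F'^q),\qquad 0\le p,q\le n.$$
Common adapted bases show that the pairs in position $r$ form a single $G$-orbit $O_r$. Put
$$Z^{ab}=X_a\times_EX_b=\{(x,F,F'):x\in E_F\cap E_{F'}\},$$
and let $Z_r\subseteq Z^{ab}$ be the part lying over $O_r$.

Order the positions for a given pair of types entrywise. By semicontinuity, $Z_{\ge r}=\bigcup_{r'\ge r}Z_{r'}$ is closed in $Z^{ab}$, and $Z_r$ is open in $Z_{\ge r}$. The next lemma is standard.

**Lemma 2.** *The variety $Z_r$ is smooth. Its cohomology ring is generated by the Chern classes of the bundles $T^{pq}$ with fibres $F^p\cap F'^q$. The restriction $H_*(Z_{\ge r})\to H_*(Z_r)$ is surjective.*

*Proof.* Since $Z_r$ is a vector bundle over $O_r$, it is smooth and has the same cohomology as $O_r$.

Let $\widetilde O\to O_r$ parametrize the choices, for all $1\le p,q\le n$, of a graded complement $V_{pq}$ to $T^{p,q-1}+T^{p-1,q}$ in $T^{p-1,q-1}$. This is an affine-space bundle. A point of $\widetilde O$ is the same as a decomposition $V=\bigoplus V_{pq}$ with prescribed dimension vectors. Ordering the summands and taking partial sums therefore also makes $\widetilde O$ an affine-space bundle over a product of partial flag varieties.

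Hence $H^*(O_r)=H^*(\widetilde O)$ is generated by the Chern classes of the $V_{pq}$. These are polynomials in the Chern classes of the $T^{pq}$, because in $K$-theory
$$[V_{pq}]=[T^{p-1,q-1}]-[T^{p,q-1}]-[T^{p-1,q}]+[T^{pq}].$$

In particular, no stratum has odd homology. By the localization sequence, neither does $Z_{\ge r}\setminus Z_r$. The connecting maps for the open subset $Z_r\subseteq Z_{\ge r}$ therefore vanish, which gives surjectivity. ∎

## 4. Proof of Theorem A

Let $\Delta\cong X_a$ be the diagonal in $Z^{aa}$. It is a closed stratum.

**Proposition 3.** *The space $H_*(Z^{aa})$ is spanned by the image of $H_*(\Delta)$ and the products $\alpha*\beta$ with $\alpha\in H_*(Z^{ab})$, $\beta\in H_*(Z^{ba})$ and $b\succ a$.*

*Proof.* Let $Z_r\ne\Delta$ be a stratum of $Z^{aa}$. For $(F,F')\in O_r$, put $J=F\cap F'$. Let $b$ be the type of $J$, and let $s$ and $t$ be the positions of $(F,J)$ and $(J,F')$. These depend only on $r$, since $O_r$ is an orbit. By Lemma 1(a), $b\succ a$.

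We claim that the products $\alpha*\beta$, for $\alpha\in H_*(Z_{\ge s})$ and $\beta\in H_*(Z_{\ge t})$, are supported on $Z_{\ge r}$, and that their restrictions span $H_*(Z_r)$.

*Step 1: support.* Put $W=Z_{\ge s}\times_{X_b}Z_{\ge t}$, and let $(x,F,K,F')\in W$. Since $K$ has type $b$,
$$\underline{\dim}\,K^p=r_{pp}=s_{pp}=t_{pp}.$$
The inequality $\underline{\dim}\,(F^p\cap K^p)\ge s_{pp}$ therefore forces $K^p\subseteq F^p$. Likewise $K^p\subseteq F'^p$.

Thus $F^p\cap F'^q$ contains both $F^p\cap K^q$ and $K^p\cap F'^q$. Its dimension vector is then at least $s_{pq}$ and at least $t_{pq}$. By Lemma 1(c), one of these equals $r_{pq}$. Hence $\operatorname{pr}(W)\subseteq Z_{\ge r}$.

If $(F,F')$ has position exactly $r$, then $K=F\cap F'$ by dimension. Conversely, by the inclusion in Lemma 1(b), the formula
$$(x,F,F')\longmapsto(x,F,F\cap F',F')$$
defines a morphism $Z_r\to Z_s\times_{X_b}Z_t$. So the open subset $W^\circ=\operatorname{pr}^{-1}(Z_r)$ of $W$ lies in $Z_s\times_{X_b}Z_t$, and $\operatorname{pr}$ maps it isomorphically onto $Z_r$.

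*Step 2: transversality.* Let $(x,F,J,F')\in W^\circ$, and consider the exact sequence
$$0\to E_J\to T_{(x,J)}X_b\to T_J\mathcal F_b\to0.$$
The tangent space of $Z_s$ maps onto $T_J\mathcal F_b$, because $Z_s\to\mathcal F_b$ is $G$-equivariant and $\operatorname{Lie}G\to T_J\mathcal F_b$ is onto.

Varying $x$ alone shows that the images of the tangent spaces of $Z_s$ and $Z_t$ contain $E_F\cap E_J$ and $E_J\cap E_{F'}$, respectively. These span $E_J$ by Lemma 1(b). So $Z_s\to X_b\leftarrow Z_t$ are transverse along $W^\circ$.

*Step 3: spanning.* Identify $W^\circ$ with $Z_r$. By Steps 1 and 2 and formula (4),
$$(\alpha*\beta)|_{Z_r}=\sigma_1^*(\alpha|_{Z_s})\cup\sigma_2^*(\beta|_{Z_t}).$$
By Lemma 2, the classes $\alpha|_{Z_s}$ and $\beta|_{Z_t}$ are arbitrary. The restrictions $(\alpha*\beta)|_{Z_r}$ therefore span the image of the ring homomorphism
$$H^*(Z_s)\otimes H^*(Z_t)\to H^*(Z_r).$$
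By Lemma 1(c), each bundle $T^{pq}$ on $Z_r$ is pulled back from $Z_s$ or from $Z_t$. So this homomorphism is onto by Lemma 2, and the claim follows.

To finish, list the strata of $Z^{aa}$ so that larger positions come first. The list starts with $\Delta$, and each initial union is closed. Take a class on the initial union ending with $Z_r\ne\Delta$. By the claim, we can subtract a sum of products $\alpha*\beta$ so that its restriction to $Z_r$ vanishes. The difference comes from the preceding union, by the localization sequence. Induction along the list completes the proof. ∎

**Proof of Theorem A.** (1) Apply (3) to Proposition 3 in degree $2\dim X_a$. In this degree $H_*(\Delta)$ is spanned by $[\Delta]$. So every endomorphism of $L_a$ has the form
$$c\cdot\mathrm{id}+u,$$
where $c\in\Lambda$ and $u$ is a sum of maps factoring through shifts of complexes $L_b$ with $b\succ a$.

Call a summand $P$ in the given decomposition of $L_a$ *new* if it is not a direct summand of a shift of any such $L_b$. For a new $P$, the component $P\to P$ of $u$ is zero. Otherwise some composite $P\to L_b[m]\to P$ would be a nonzero element of $\operatorname{End}(P)=\Lambda$, and $P$ would split off $L_b[m]$.

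Suppose that two summands $P$ and $P'$ are new; they may be isomorphic. Write the projector onto $P$ as $c\cdot\mathrm{id}+u$. Its component on $P$ gives $c=1$, and its component on $P'$ gives $c=0$. This is a contradiction.

(2) Use descending induction on $a$. The summands of $L_a$ that are not new lie in $\sum_{b\succ a}\mathbb A L_b$ by induction. If there is a new summand, then by (1) its class is $L_a$ minus the sum of these. Since a shift multiplies a class by a unit of $\mathbb A$, the assertion follows.

(3) By part (2), the $L_{\mathbf i,a}$ span $\mathcal K$. They lie in $\mathcal M$, and by formula (1) they are products of the $L_{i,m}$. ∎

**Remark.** Bozec uses the condition $x_\omega F^p\subseteq F^p$, so that loops need not act nilpotently. The proof covers this convention too: replace $<$ by $\le$ in the proof of Lemma 1(b).

## 5. Proof of Theorem B

We show that $\mathbf B(C)$ is the image of a subset of the free algebra constructed from the real rows of $C$ alone.

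Fix $V$ and $\mathbf i$. For admissible $a$, the flag $F\cap V^-$ ranges over a variety $\mathcal B$ that does not depend on $a$. It is the product of the complete flag varieties of the $V_i$ for $i\in I^-$. Put
$$M_a=\phi_{a!}\Lambda[\dim X_a],$$
a complex on $E\times\mathcal B$ with $\psi_!M_a=L_a$.

**Step 1: every constituent of $M_a$ is an $\mathbb A$-linear combination of the $M_b$ with $b$ admissible.**

Run §4 over the base $E\times\mathcal B$ in place of $E$, using admissible types only. Two points need checking.

First, $X_a\times_{E\times\mathcal B}X_b$ is the closed subset of $Z^{ab}$ on which the two flags agree on $V^-$. This condition says that the $I^-$-components of all $r_{pp}$ are as large as possible. So the subset is a union of strata, and it contains $Z_{\ge r}$ whenever it contains $Z_r$.

Second, if $F$ and $F'$ agree on $V^-$, then $F\cap F'$ agrees with both on $V^-$. So the type $b$ in Proposition 3 is admissible, and $Z_{\ge s}$ and $Z_{\ge t}$ lie in the new fibre products.

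The proofs of Proposition 3 and of Theorem A(1) and A(2) now apply unchanged. Loops played no role here, so the conclusion holds for any quiver with any chosen set of vertices $I^-$.

**Step 2: remove the arrows within $I^-$.**

This step extends the removal of loops in [KS, LL]. Let $Q^\circ$ be obtained from $Q$ by deleting every arrow with both ends in $I^-$, and keep the same set $I^-$. Mark the objects attached to $Q^\circ$ by a superscript $\circ$.

Write $E=E^\circ\oplus E'$, where $E'$ accounts for the deleted arrows. Then $E_F=E_F^\circ\oplus E'_y$, where the subspace $E'_y\subseteq E'$ depends only on $y=F\cap V^-\in\mathcal B$. Put
$$N=\{(x^\circ,x',y)\in E^\circ\times E'\times\mathcal B:\ x'\in E'_y\}.$$
The inclusion $\iota:N\to E\times\mathcal B$ is closed. The projection $\delta:N\to E^\circ\times\mathcal B$ is a vector bundle, of rank $d$ say. Hence $\Phi=\iota_!\delta^*[d]$ takes simple perverse sheaves to simple perverse sheaves [BBD, 4.2.5–4.2.6].

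For every admissible $a$ we have $X_a=X_a^\circ\times_{E^\circ\times\mathcal B}N$. Base change gives $M_a=\Phi(M_a^\circ)$. So the constituents of $M_a$ are exactly the $\Phi(R)$, for $R$ a constituent of $M^\circ_a$.

By Step 1 for $Q^\circ$, choose for each such $R$ an expression
$$R=\sum_b c_{R,b}\,M_b^\circ,\qquad c_{R,b}\in\mathbb A.$$
Applying $\psi_!\Phi$ gives $\psi_!\Phi(R)=\sum_b c_{R,b}L_b$. By formula (2), $\mathbf B(C)$ is therefore the image in $\mathbf U^-(C)$ of the set of elements
$$\sum_b c_{R,b}\,\theta_{\mathbf i}^{(b)}\in\mathbb Q(v)\langle\theta_i:i\in I\rangle,\tag{5}$$
as $V$, $\mathbf i$ and $R$ vary. This set was constructed from $(Q^\circ,I^-)$ alone.

**Step 3: compare $C$ and $D$.**

Let $i$ be real and $j\ne i$. By the defining relations, $1-c_{ij}$ is the least $m$ for which the words $\theta_i^p\theta_j\theta_i^{m-p}$, $0\le p\le m$, are linearly dependent in $\mathbf U^-(C)$. So $\mathbf U^-(C)=\mathbf U^-(D)$ implies $c_{ij}=d_{ij}$ whenever $i$ is real.

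We may therefore choose quivers for $C$ and $D$ with the same $(Q^\circ,I^-)$. Then $\mathbf B(C)$ and $\mathbf B(D)$ are the images of the same set (5) in the same quotient of the free algebra. ∎
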